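\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\mathfrak C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\B}{\mathfrak B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{example}{Example}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Prescribed conjugacy classes and automorphisms]{Groups with prescribed conjugacy classes and automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pair formed by a countable torsion-free group and a non-trivial normal subgroup can be enlarged, without changing its conjugacy classes, to a pair $(\Aut(N),N)$, where $N$ is a $2$-generated simple co-Hopfian group with property (T). This lets us prescribe $\Out(N)$ together with its action on the conjugacy classes of $N$, and determine which power maps occur in torsion-free groups with finitely many conjugacy classes.

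We also construct a finitely presented torsion-free group whose commutator subgroup has exactly two conjugacy classes.
\end{abstract}
\keywords{Conjugacy classes, outer automorphism groups, relatively hyperbolic groups, Higman embeddings}
\subjclass[2020]{20F65, 20E45, 20F28, 20F10}
\maketitle

\section{Introduction}
Let us first name the structure to be prescribed.

\begin{df}
A \emph{power system} is a non-empty countable set $\Sigma$ with maps $x\mapsto x^k$, $k\in\Z\setminus\{0\}$, such that $x^1=x$ and $(x^k)^l=x^{kl}$. A point $x$ is \emph{real} if $x^{-1}=x$. Group actions on $\Sigma$ are required to commute with these maps.
\end{df}

The non-trivial conjugacy classes of a countable torsion-free group $N\ne\{1\}$ form a power system $\cl(N)$, on which $\Out(N)$ acts. As in \cite{Min}, a group with exactly $n$ conjugacy classes is said to have ($n$CC).

The first infinite finitely generated groups with ($2$CC) are due to D. Osin \cite{SCT}. A. Minasyan constructed $2$-generated torsion-free groups with ($n$CC) for all $n\ge2$, and proved

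\begin{thm}[\cite{Min}, Thm. 1.5]\label{thm:min}
Given a countable group $C$ and a non-elementary torsion-free word hyperbolic group $F$, there is a $2$-generated torsion-free quotient $N$ of $F$ with {\rm($2$CC)} and $\Out(N)\cong C$.
\end{thm}

For $n\ge 3$, \cite[Thm. 5.3]{Min} only embeds $C$ into $\Out(N)$, with trivial action on $\cl(N)$. All countable groups are also known to be outer automorphism groups of finitely generated simple groups \cite{Obr}, of subgroups of small cancellation groups \cite{BW}, of acylindrically hyperbolic Kazhdan groups \cite{CIOS} and of topological full groups \cite{BT}. For embeddings into complete groups see \cite{BS,FF}. These results leave open

\begin{quest}\label{q:1}
Which groups $\Out(N)$, power systems $\cl(N)$ and actions of the former on the latter can occur together for a finitely generated group $N$?
\end{quest}

Our first theorem shows that finite generation, and the requirement that \emph{all} automorphisms be accounted for, impose no restriction. We identify a centerless group with its group of inner automorphisms.

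\begin{thm}\label{thm:pair}
Let $H$ be a countable torsion-free group and let $\{1\}\neq M\lhd H$. Then there are a $2$-generated centerless group $N$ and an embedding $H\le\Aut(N)$ such that
\begin{itemize}
\item[1.] $\Aut(N)=HN$ and $H\cap N=M$, so that $\Out(N)\cong H/M$;
\item[2.] $H$ is malnormal in $\Aut(N)$ and meets every conjugacy class of $\Aut(N)$; hence $\Aut(N)$ is torsion-free and $\cl(M)\to\cl(N)$ is an $H/M$-equivariant isomorphism;
\item[3.] every non-trivial endomorphism of $N$ is an automorphism;
\item[4.] for all $x,y\in N\setminus\{1\}$, $x$ is a product of two conjugates of $y$;
\item[5.] $N$ is a quotient of every non-elementary torsion-free word hyperbolic group; in particular, it has property {\rm (T)}.
\end{itemize}
\end{thm}

Parts 1 and 2 strengthen \cite[Thm. 5.1]{Min}, where $HN$ is only a subgroup of $\Aut(N)$. What remains of Question \ref{q:1} concerns countable groups, and there one meets real obstructions.

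\begin{example}\label{ex}
(a) Let $N\neq\{1\}$ be centerless with $\Aut(N)$ torsion-free. If $\alpha$ is a non-trivial automorphism with $\alpha^m\in N$ for some $m\ge1$, then $\alpha$ fixes $\alpha^m\ne1$. So every element of finite order in $\Out(N)$ fixes a point of $\cl(N)$.

(b) If $r^2=s^2$ in a group, then $r$ conjugates $rs^{-1}$ to its inverse. So if $\cl(N)$ has no real point, then squaring is injective on it.
\end{example}

The next two theorems describe situations in which these are the only obstructions.

\begin{thm}\label{thm:action}
Let a countable group $C$ act on a power system $\Sigma$. Assume that
\begin{itemize}
\item[(R)] for each $x\in\Sigma$, some real point is fixed by all $c\in C$ with $cx\in\{x,x^{-1}\}$.
\end{itemize}
Then $(C,\Sigma)\cong(\Out(N),\cl(N))$ for a centerless group $N$ with $\Aut(N)$ torsion-free if and only if every element of finite order in $C$ fixes a point of $\Sigma$. In this case $N$ can be chosen $2$-generated, with properties $3$--$5$ of Theorem \ref{thm:pair}.
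\end{thm}

Condition (R) holds if all points are real, or if $C$ fixes a real point. Theorem \ref{thm:min} follows by taking a single point. Taking trivial power maps, we see that every action of a countable torsion-free group on $n-1$ points is the action of $\Out(N)$ on $\cl(N)$ for some such $N$ with ($n$CC). For instance, $\Aut(N)$ can be transitive on $N\setminus\{1\}$, whatever $n$ is.

\begin{thm}\label{thm:finite}
A finite power system is isomorphic to $\cl(N)$ for a torsion-free group $N$ if and only if it has a real point or squaring is injective on it. In this case $N$ can be chosen $2$-generated, with $\Out(N)=\{1\}$ and properties $3$--$5$ of Theorem \ref{thm:pair}.
\end{thm}

Question 2 of \cite{Min} asks when non-conjugate elements can be kept non-conjugate in an overgroup with few conjugacy classes. A sufficient condition, non-commensurability, is given in \cite[Cor. 1.2]{Min}. We obtain a criterion.

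\begin{cor}\label{cor:fusion}
Let $G\neq\{1\}$ be a countable torsion-free group and let $\equiv$ be an equivalence relation on $G\setminus\{1\}$ with $n-1$ classes. It is induced by conjugacy in an overgroup of $G$ if and only if conjugate elements are equivalent and $g\equiv h$ implies $g^k\equiv h^k$ for all $k\ne0$.

In this case, for any countable group $C$, the overgroup can be chosen to be a torsion-free $2$-generated group $N$ with $\Out(N)\cong C$ and properties $3$--$5$ of Theorem \ref{thm:pair}. It has $n$ conjugacy classes if $g\equiv g^{-1}$ for some $g$, and $n+1$ otherwise.
\end{cor}

The extra class cannot always be avoided (Remark \ref{rem:extra}).

The second part of the paper is motivated by the main thing that Theorems \ref{thm:min} and \ref{thm:pair} do not give.

\begin{quest}\label{q:2}
Is there an infinite finitely presented group with ($2$CC)?
\end{quest}

As far as we know this is open, even for finitely many conjugacy classes, and we do not settle it. We prove that the answer is positive up to a cyclic extension. Recall that the \emph{power problem} asks whether $u\in\langle v\rangle$ for given words $u,v$.

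\begin{thm}\label{thm:fp}
There is a finitely presented torsion-free group $\Gamma$ whose commutator subgroup $N$ has {\rm($2$CC)} and satisfies $\Gamma/N\cong\Z$. Moreover, $N$ can be made to contain any given finitely generated torsion-free group with solvable power problem.
\end{thm}

Theorem \ref{thm:fp} is to Osin's groups roughly what the finitely presented torsion-by-cyclic groups of A. Olshanskii and M. Sapir \cite{OS} are to Burnside groups. Our $\Gamma$ is an ascending HNN-extension, as in \cite{BDM,OS}, and its presentation encodes a program that refers to that same presentation. Self-reference, long codes and a mapping torus are combined, for monoids and algebras, in the recent proof of the Boone--Higman conjecture \cite{OAI}. There the recursion is on word length. This is not enough here, since in a torsion-free ($2$CC)-group each element is conjugate to its square, and cyclic subgroups become exponentially distorted. We use instead a norm in which all powers of an element have bounded cost.

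Sections \ref{sec:rh}--\ref{sec:fg} deal with Question \ref{q:1}; the limit construction there follows \cite{SCT,Min}. Sections \ref{sec:eff}--\ref{sec:fp} are independent of them and prove Theorem \ref{thm:fp}.

\section{Relatively hyperbolic groups}\label{sec:rh}
Let $G$ be a torsion-free group, not necessarily finitely generated, that is hyperbolic relative to a finite family $\cH$ of proper subgroups in the sense of \cite{RHG}. An element is \emph{parabolic} if it is conjugate into a member of $\cH$, and \emph{hyperbolic} otherwise. Two elements are \emph{commensurable} if they have conjugate non-zero powers. A subgroup is \emph{suitable} if it contains two non-commensurable hyperbolic elements; without torsion this agrees with the definition in \cite{SCT}.

\begin{lemma}[Osin]\label{lem:rh}
\begin{itemize}
\item[(a)] The members of $\cH$ are malnormal, and conjugates of distinct members intersect trivially \cite[Thm. 1.4]{RHG}.
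\item[(b)] A hyperbolic element $g$ lies in a unique maximal cyclic subgroup $E(g)$, and $G$ is hyperbolic relative to $\cH\cup\{E(g)\}$ \cite[Thm. 4.3, Cor. 1.7]{ESBG}.
\item[(c)] Word hyperbolic members can be removed from $\cH$ \cite[Thm. 2.40]{RHG}.
\item[(d)] If $\langle g\rangle\in\cH$ is infinite and $h\neq1$ lies in another member of $\cH$, then $\langle G,t\mid tgt^{-1}=h\rangle$ is hyperbolic relative to $\cH\setminus\{\langle g\rangle\}$ \cite[Cor. 1.4]{RDF}.
\item[(e)] If $H\in\cH$ and $x\notin H$, then $xh$ is hyperbolic for all but finitely many $h\in H$ \cite[Lemma 4.4]{ESBG}.
\item[(f)] A suitable subgroup contains infinitely many pairwise non-commensurable hyperbolic elements $f$ with $E(f)=\langle f\rangle$ \cite[Lemma 2.3]{SCT}.
\end{itemize}
\end{lemma}

By (a) and (b), a hyperbolic element is not commensurable with a parabolic one, its distinct powers are not conjugate, and a suitable subgroup has trivial centralizer.

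\begin{thm}[{\cite[Thm. 2.4]{SCT}}, in the form {\cite[Thm. 2.8]{Min}}]\label{thm:sct}
Let $P\le G$ be suitable and let $T,U\subset G$ be finite. There is an epimorphism $\eta$ from $G$ onto a torsion-free group, hyperbolic relative to $\eta(\cH)$, such that $\eta$ is injective on $U\cup\bigcup\cH$, $\eta(P)$ is suitable and contains $\eta(T)$, and $\ker\eta$ is normally generated by elements of $TP$.
\end{thm}

\begin{thm}[{\cite[Thm. 5.1]{MO}}, torsion-free case]\label{thm:mo}
Let $P\le G$ be a non-cyclic subgroup containing a hyperbolic element. If a homomorphism $P\to G$ sends every hyperbolic element to an element commensurable with it, then it is conjugation by an element of $G$.
\end{thm}

Fix $H$ and $M$ as in Theorem \ref{thm:pair}. An \emph{$H$-group} is a countable torsion-free group $G$, hyperbolic relative to $H$, with a homomorphism $p\colon G\to H/M$ extending the natural one. We enlarge $H$-groups in two ways:
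\begin{itemize}
\item[(F)] $\hat G=G*F$, where $F$ is torsion-free word hyperbolic and $p(F)=\{1\}$;
\item[(T)] $\hat G=\langle G,t\mid tgt^{-1}=h\rangle$, where $g$ is hyperbolic, $E(g)=\langle g\rangle$, $h\in H\setminus\{1\}$, $p(h)=p(g)$ and $p(t)=1$.
\end{itemize}
An element $h$ as in (T) always exists, since $M\neq\{1\}$.

\begin{lemma}\label{lem:enl}
In both cases $\hat G$ is an $H$-group. Let $k\in G$ be hyperbolic and, in case {\rm(T)}, not commensurable with $g$. Then $k$ is hyperbolic in $\hat G$, and an element of $G$ is commensurable with $k$ in $\hat G$ only if it is so in $G$. Suitable subgroups of $G$ remain suitable.
\end{lemma}

\begin{proof}
Free products preserve linear relative isoperimetric inequalities, and for (T) we use Lemma \ref{lem:rh}(b),(d). No non-trivial power of $k$ is conjugate in $G$ into an edge group. So Britton's Lemma gives the claim on commensurability (cf. \cite[Lemma 3.1]{Min}), and in particular $k$ is not conjugate into $H$. The last claim follows from Lemma \ref{lem:rh}(f).
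\end{proof}

\begin{lemma}\label{lem:abs}
Let $G$ be an $H$-group, let $P\le\ker p$ be suitable, and let $T\subset\ker p$ and $U,Z\subset G$ be finite, with $Z$ consisting of hyperbolic elements. There is an epimorphism of $H$-groups $\eta\colon G\to G'$, injective on $H\cup U$, such that $\eta(P)$ is suitable and contains $\eta(T)$, the elements of $\eta(Z)$ are hyperbolic, and non-commensurable elements of $Z$ remain non-commensurable.
\end{lemma}

\begin{proof}
Add to $\{H\}$ one subgroup $E(z)$ for each commensurability class in $Z$. By Lemma \ref{lem:rh}(f), $P$ is still suitable. Apply Theorem \ref{thm:sct}; its kernel lies in $\ker p$. Now remove the cyclic subgroups by Lemma \ref{lem:rh}(c). The claims about $Z$ follow from Lemma \ref{lem:rh}(a), applied before the removal.
\end{proof}

We refer to this as \emph{absorbing $T$ into $P$, keeping $Z$}.

\section{Groups with prescribed conjugacy classes}\label{sec:classes}
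Let $C$ act on $\Sigma$, and assume that (R) holds and that every element of finite order in $C$ has a fixed point.

\begin{df}
A \emph{labelled group} is a countable torsion-free group $G$ with a homomorphism $p\colon G\to C$ and a map $\lambda\colon\ker p\setminus\{1\}\to\Sigma$ such that $\lambda(g^k)=\lambda(g)^k$ and $\lambda(ugu^{-1})=p(u)\lambda(g)$ for all $k\neq 0$ and $u\in G$.
\end{df}

\begin{lemma}\label{lem:label}
Consider a countable graph of labelled groups whose edge groups are trivial or infinite cyclic, lie in the kernels, and receive the same labels from both ends. Extend $p$ to its fundamental group $G$ by killing the stable letters. Then the labels extend to $G$.
\end{lemma}

\begin{proof}
Let $G$ act on the Bass--Serre tree. If $g\in\ker p$ lies in a conjugate $uG_vu^{-1}$ of a vertex group, put $\lambda(g)=p(u)\lambda(u^{-1}gu)$. This is well defined, because the fixed set of $g$ is connected and labels agree across edges.

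The other elements of $\ker p$ have axes. Choose one such axis in each $G$-orbit and let $A$ be its stabilizer. It suffices to label $A$-equivariantly the elements of $\ker p$ with this axis, compatibly with powers.

If $A$ acts faithfully on the axis, then $A=\langle h\rangle$, since $A$ is torsion-free. Here $p(h)$ has finite order $m$ and so fixes some $y\in\Sigma$. Put $\lambda(h^{mj})=y^j$.

Otherwise the kernel of the action is an infinite cyclic group $\langle z\rangle\le\ker p$. It is normal in $A$, so $p(A)$ preserves $\{\lambda(z),\lambda(z)^{-1}\}$. By (R), $p(A)$ fixes a real point $y$. Put $\lambda(g)=y^{\ell(g)}$, where $\ell(g)$ is the translation length of $g$.
\end{proof}

\begin{lemma}\label{lem:complete}
Every labelled group embeds, with its labels, in a labelled group $H$ such that $p(H)=C$ and $\lambda$ induces an isomorphism $\cl(\ker p)\to\Sigma$.
\end{lemma}

\begin{proof}
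Take the free product with infinite cyclic groups $\langle g_x\rangle$, $x\in\Sigma$, and $\langle f_c\rangle$, $c\in C$, where $p(g_x)=1$, $\lambda(g_x^k)=x^k$ and $p(f_c)=c$. If $c$ has finite order $m$, put $\lambda(f_c^{mj})=y^j$ for a fixed point $y$ of $c$. By Lemma \ref{lem:label} we get a labelled group with $p$ and $\lambda$ surjective. Next add a stable letter conjugating $g$ to $g'$ for every pair with $\lambda(g)=\lambda(g')$, and extend the labels again. Repeat this step infinitely many times and take the union.
\end{proof}

Without real points one has to keep square roots unique. We adjoin them by amalgamation, an idea that goes back to G. Baumslag \cite{Baum}. Call a group isomorphic to $\Z[1/2]$ a \emph{line}.

\begin{lemma}\label{lem:nonreal}
If $\Sigma$ has no real point and squaring is bijective on it, then $\Sigma\cong\cl(H)$ for a countable torsion-free group $H$.
\end{lemma}

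\begin{proof}
Here $x^q$ makes sense for $0\ne q\in\Z[1/2]$. We consider countable torsion-free groups $G$ with a set $P\subseteq G\setminus\{1\}$ and a map $\lambda\colon P\to\Sigma$ such that
\begin{itemize}
\item[(1)] $P$ is closed under conjugation, non-zero powers and roots; $\lambda$ is constant on conjugacy classes and commutes with powers; each element of $P$ has exactly one square root;
\item[(2)] if $g\notin P\cup\{1\}$, then its centralizer $A$ is abelian, $\Lambda=A\cap(P\cup\{1\})$ is trivial or a line, $A/\Lambda\cong\Z$, and no element outside $A$ conjugates an element of $A\setminus\Lambda$ into $A$.
\end{itemize}

\emph{Claim.} Suppose that $G$ acts on a tree without inversions, $P$ is the set of non-trivial elliptic elements, (1) holds, and the pointwise stabilizer of each axis is trivial or a line. Then (2) holds.

Let $D$ be the stabilizer of the axis of $g$ and $\Lambda_0$ its pointwise stabilizer. If $r\in D$ reversed the axis, then $1\ne r^2\in\Lambda_0$, and uniqueness of square roots would give $r\in\Lambda_0$. So $D=\Lambda_0\rtimes\Z$. Any element that conjugates an element of $D\setminus\Lambda_0$ into $D$ lies in $D$. Thus $A=D$ satisfies (2) if $D$ is abelian. Otherwise the generator of $\Z$ multiplies $\Lambda_0$ by $\pm2^i$, and $i\neq0$ because $\Sigma$ has no real point. Then the centralizers of the elements of $D\setminus\Lambda_0$ embed in $D/\Lambda_0$, so they are cyclic and malnormal. This proves the claim.

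We now describe two operations. After each of them, the new set $P$ consists of the non-trivial elements that are elliptic in the Bass--Serre tree.

\emph{Adding roots.} Let $A_i$ represent the conjugacy classes of the subgroups in (2), with corresponding subgroups $\Lambda_i$. Amalgamate $G$ with the groups $\hat A_i=A_i\otimes\Z[1/2]$ along the $A_i$. The maximal rank one subgroups of $\hat A_i$ are lines. On each of them other than $\Lambda_i$, choose a module generator $g$ and put $\lambda(g^q)=x_0^q$, for a fixed $x_0\in\Sigma$.

By (2), an element of $A_i\setminus\Lambda_i$ fixes only one edge at the vertex of $G$. Hence an element of $\hat A_i\setminus\Lambda_i$ fixes only the vertex of $\hat A_i$ or its star, and all its square roots lie in $\hat A_i$. Any other elliptic element $z\neq1$ is conjugate into the old set $P$. At each edge that it fixes, it lies in a conjugate of some $\Lambda_i$. So its label and its square root are the same at all vertices of its fixed tree. This gives (1). The pointwise stabilizer of an axis is a subgroup of a line closed under square roots, so the Claim gives (2).

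Repeating this operation infinitely many times, we embed $G$ in a group satisfying (1) with $P=G\setminus\{1\}$.

\emph{Conjugating.} Suppose that $P=G\setminus\{1\}$. For each pair with $\lambda(g)=\lambda(g')$ add a stable letter that conjugates $g^q$ to $g'^q$ for all $q\in\Z[1/2]$. The edge groups are lines on which the labels agree, so (1) and (2) hold for the same reasons.

Start with the free product of lines $\{g_x^q\}$, $x\in\Sigma$, where $\lambda(g_x^q)=x^q$; the Claim applies to it. Alternately complete the labelling by adding roots, and conjugate. The union is the required group $H$.
\end{proof}

\section{Adding finite generation and rigidity}\label{sec:fg}
A \emph{stage} is an $H$-group $G$ with elements $a,b\in\ker p$ that generate a suitable subgroup $S$. A \emph{move} is an epimorphism between stages that respects $H$, $p$, $a$ and $b$. We keep the same names for elements and their images. By Lemmas \ref{lem:enl} and \ref{lem:abs}, we get a move by applying (F) or (T) finitely many times and then absorbing into $S$ a finite subset of $\ker p$ that contains the new generators. Such a move can be made injective on any given finite set.

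\begin{lemma}\label{lem:rigid}
Let $G$ be a stage, let $u,v\in G$ and let $U\subset G$ be finite. There is a move, injective on $U$, after which either the pair $(u,v)$ is conjugate to $(a,b)$, or there is a word $R$ such that exactly one of $R(a,b)$ and $R(u,v)$ is trivial.
\end{lemma}

\begin{proof}
Suppose not. All moves below are chosen injective on $U$. After each of them, $a\mapsto u$, $b\mapsto v$ defines an injective homomorphism $\psi\colon S\to G$ that is not a conjugation. These homomorphisms commute with the moves. After absorbing an element of $M$, we may assume that $S\cap M\ne\{1\}$. We need the following observation.
\begin{itemize}
\item[$(*)$] If $f\in S$ is hyperbolic, $E(f)=\langle f\rangle$, and $h\in S\setminus\{1\}$ is parabolic, then some move makes $f$ and $h$ conjugate in $S$.
\end{itemize}
Indeed, since $G=(\ker p)H$, we have $h=wmw^{-1}$ with $m\in M$ and $w\in\ker p$. Apply (T) to $f$ and $m$, and absorb $t$ and $w$.

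\emph{Case 1: $\psi(S)$ has no hyperbolic elements.} By Lemma \ref{lem:rh}(e), $\psi(S)$ is conjugate into $H$. So every move is injective on $\psi(S)$, and hence on $S$. But the move in $(*)$ is not injective on $S$, since it makes two non-conjugate elements of $S$ conjugate in $S$.

\emph{Case 2: $\psi(S)$ has a hyperbolic element.} Theorem \ref{thm:mo}, applied to $\psi^{-1}$, gives $h\in S$ such that $k=\psi(h)$ is hyperbolic and not commensurable with $h$. If $h$ is hyperbolic, apply (T) to a generator of $E(h)$ and absorb $t$, keeping $k$. So we may assume that $h$ is parabolic.

Choose a hyperbolic $f\in S$, not commensurable with $k$, with $E(f)=\langle f\rangle$, and put $k'=\psi(f)$. If $k'^\alpha$ is conjugate to $k^\beta$ for some $\alpha,\beta\ne0$, choose $\gamma\in\{1,2\}$ with $\alpha\gamma\ne\beta$. Otherwise let $\gamma=1$. Apply $(*)$ to $f$ and $h^\gamma$. In the absorption keep $k$, and also $k'$ if it is hyperbolic at that point. Thus $k$ remains hyperbolic, and if $k'$ was not commensurable with $k$, it still is not.

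Now $f$ is conjugate to $h^\gamma$ in $S$, so $k'$ is conjugate to $k^\gamma$. Hence $k'$ was commensurable with $k$, and $k^{\alpha\gamma}$ is conjugate to $k^\beta$. This is impossible for a hyperbolic element $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Start with $G_0=H*F(a,b)$, where $p(a)=p(b)=1$. We perform a sequence of moves $G_0\to G_1\to\cdots$ that carries out the following countably many tasks.

(i) For $q\in G_0$: if $q$ is hyperbolic, make it parabolic by applying (T) to a generator of $E(q)$. If $p(q)=1$, absorb $q$ into $S$.

(ii) For $x,y\in M\setminus\{1\}$: form $G*\langle s\rangle$, in which $g=ysys^{-1}$ is hyperbolic and not a proper power. Apply (T) to $g$ and $x$, and absorb $s$ and $t$.

(iii) For a non-elementary torsion-free word hyperbolic group $F$: form $G*F$, in which $F$ is suitable (cf. \cite[Lemma 2.6]{Min}). Absorb the generators of $F$ into $S$, keeping two non-commensurable hyperbolic elements of $F$. Then absorb $a$ and $b$ into the image of $F$, keeping two such elements of $S$. Now $S$ is the image of $F$.

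(iv) For $u,v\in G_0$: apply Lemma \ref{lem:rigid}. If it yields a word $R$, make all later moves injective on $\{R(a,b),R(u,v)\}$.

Let $Q$ be the direct limit and let $N=\langle a,b\rangle\le Q$. By (i), $N=\ker p$ and every element of $Q$ is conjugate into $H$. In particular $Q=HN$ and $H\cap N=M$. Malnormality of $H$ passes to the limit. So does triviality of the centralizer of $\langle a,b\rangle$. Thus $Q\le\Aut(N)$.

Since $Q=HN$, every element of $N$ is conjugate in $N$ into $M$. By malnormality, elements of $M$ that are conjugate in $N$ are conjugate in $M$. Hence $\cl(M)\cong\cl(N)$. Property 4 now follows from (ii), and property 5 from (iii).

Finally, let $\psi$ be a non-trivial endomorphism of $N$. It is injective, as $N$ is simple. Choose preimages $u,v\in G_0$ of $\psi(a),\psi(b)$. No word $R$ can have appeared in the corresponding task (iv), so $\psi$ is conjugation by an element of $Q$. This proves property 3 and shows that $Q=\Aut(N)$.
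\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:action} and \ref{thm:finite}]
Necessity was shown in Example \ref{ex}. For Theorem \ref{thm:action}, apply Lemma \ref{lem:complete} to the trivial group, and then Theorem \ref{thm:pair} to $H$ and $M=\ker p$. If a finite $\Sigma$ has a real point, this covers Theorem \ref{thm:finite}, with $C=\{1\}$. Otherwise apply Theorem \ref{thm:pair} to $M=H$ from Lemma \ref{lem:nonreal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fusion}]
The conditions are clearly necessary. If they hold, the classes of $\equiv$ form a power system $\Sigma$. If it has no real point, add one point fixed by all power maps. Let $C$ act trivially on $\Sigma$. Then $G$ is a labelled group with $p$ trivial, and we apply Lemma \ref{lem:complete} and Theorem \ref{thm:pair}.
\end{proof}

\begin{remark}\label{rem:extra}
Let $\Sigma=\{x^{\pm1},y^{\pm1}\}$ have four points, with $y^k=y$ for $k>0$, $x^k=x$ for odd $k>0$, and $x^k=y$ for even $k>0$. The proof of Lemma \ref{lem:label} uses (R) only for non-trivial edge groups. So $G=\Z*\Z$ has a surjective labelling by $\Sigma$. By Example \ref{ex}(b), no overgroup with five conjugacy classes induces the resulting equivalence relation.
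\end{remark}

\section{Effective groups}\label{sec:eff}
A group with a fixed countable generating alphabet is \emph{effective} if it is torsion-free and has solvable power problem, and hence solvable word problem. A subgroup is \emph{decidable} if membership in it is decidable.

\begin{lemma}\label{lem:eff}
Consider a computable graph of groups whose vertex groups are effective and whose edge groups are decidable in them, uniformly. Then its fundamental group is effective and the vertex groups are decidable in it. The algorithms are obtained computably from the given ones. A direct product of two effective groups is effective.
\end{lemma}

\begin{proof}
Reduced forms can be computed. To decide whether $u\in\langle v\rangle$, conjugate both elements so that $v$ is cyclically reduced. If $v$ lies in a vertex group, check that $u$ lies there too and use the algorithm for that group. Otherwise the length of $v^k$ grows linearly with $|k|$, which bounds the exponent. In a direct product, find the possible exponents in each coordinate.
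\end{proof}

The next lemma is a version of Higman's embedding theorem, and its proof uses his rope trick \cite{Hig}. We also use the following consequence of \cite[Thm. 1.1]{BORS}: a finitely generated group with solvable word problem is an undistorted, hence decidable, subgroup of a finitely presented group with solvable word problem.

\begin{lemma}\label{lem:box}
Every effective group $L$ embeds computably, as a decidable subgroup, in a finitely presented effective group $W$ in which all non-trivial elements of $L$ are conjugate.
\end{lemma}

\begin{proof}
Adding stable letters, we first make all non-trivial elements of $L$ conjugate in an effective group $L_1$. Enumerate $L_1=\{g_0=1,g_1,\dots\}$ and form
\[
\langle L_1*F(y,z),\sigma\mid \sigma^{-1}z^{-i}yz^i\sigma=g_iy^{-i}zy^i,\ i\ge0\rangle .
\]
Using the retraction onto $F(y,z)$, one sees that the associated subgroups are freely generated by the displayed elements and are decidable. This group is effective and is generated by $y,z,\sigma$. So it suffices to embed a finitely generated effective group $L=F/R$, where $F$ is free of finite rank, as a decidable subgroup.

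Let $L$ be decidable in a finitely presented group $Q$ with solvable word problem. Write $Q$ as a quotient of a finitely generated free group $\hat F$ that has $F$ as a free factor. Mihailova's subgroup $\Delta=\{(u,v)\in\hat F\times\hat F: u=v\text{ in }Q\}$ is finitely generated and decidable. Hence
\[
U=\langle \hat F\times\hat F,t\mid [t,\Delta]=1\rangle
\]
is finitely presented and effective. Identify $F$ with $F\times\{1\}$. Since $F\cap\Delta=R$, the subgroup $D=\langle F,t^{-1}Ft\rangle$ is the amalgam $F*_RF$.

The subgroup $D$ is decidable. A reduced word that involves $t$ and represents an element of $D$ must begin with $g_0t^{-1}g_1t$, where $g_0=f_0\delta_0$ and $\delta_0g_1=f_1\delta_1$ for some $f_i\in F$, $\delta_i\in\Delta$. The choice of $f_0$ does not matter, as $F\cap\Delta=R$. We can test this, because $(u,v)\in F\Delta$ if and only if $uv^{-1}$ represents an element of $L$. Multiplying by $(f_0t^{-1}f_1t)^{-1}\in D$ on the left removes two stable letters, and we continue.

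Let $\pi\colon D\to L$ be the natural map on $F$ and trivial on $t^{-1}Ft$. Put $W=U*_D(U\times L)$, where $d\in D$ is identified with $(d,\pi(d))$. By Lemma \ref{lem:eff}, $W$ is effective and $L$ is decidable in it. The identifications are needed only for the finitely many generators of $D$. They imply all relations of $L$: for $r\in R$, the equality $r=t^{-1}rt$ holds in both copies of $U$, so the identifications force $r=1$ on the generators of $L$. Hence $W$ is finitely presented.
\end{proof}

\section{Norms arising from actions on trees}\label{sec:norm}
A \emph{norm} on a group is a symmetric subadditive function with $|1|=0$ and $|g|\ge1$ for $g\ne1$. It is \emph{$c$-tame} if $|g^k|\le c|g|^2$ for all $g$ and all $k\in\Z$. We build tame norms from projections, in the spirit of \cite{BBF}.

Let $G$ act on a tree without inversions, and let $c\ge 1$. Suppose that each vertex $w$ carries a metric space $Z_w$, and each edge $e$ at $w$ a non-empty subset $Z_{w,e}\subseteq Z_w$ of diameter at most $c$. Suppose that $G$ permutes these data isometrically, and that
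\[
\dist(x,g^kx)\le c\,\dist(x,gx)^2\quad\text{whenever } x\in Z_w,\ gw=w,\ k\in\Z.
\]
For $x\in Z_{w'}$ let $\pr_w(x)=\{x\}$ if $w'=w$. Otherwise let $\pr_w(x)=Z_{w,e}$, where $e$ is the first edge from $w$ towards $w'$. Fix a point $x_0$ in one of the spaces. Put $|1|=0$ and, for $g\ne1$,
\[
|g|=\max\Bigl\{1,\ \sup_w\diam\bigl(\pr_w(x_0)\cup\pr_w(gx_0)\bigr)\Bigr\}.
\]

\begin{lemma}\label{lem:tree}
This is a $3c$-tame norm on $G$.
\end{lemma}

\begin{proof}
The supremum is finite, since the two projections coincide for all but finitely many $w$. Symmetry and subadditivity follow from equivariance and the triangle inequality. Fix $g\neq1$ and $w$, and put $D_i=\pr_w(g^ix_0)$. Then $\diam(D_i\cup D_{i+1})\le|g|$ for all $i$.

If $g$ fixes $w$, then $D_k=g^kD_0$, and $\diam(D_0\cup D_k)\le2c+c|g|^2$.

If $w$ lies on the axis of $g$, then the sequence $D_i$ changes at most twice, so $\diam(D_0\cup D_k)\le2|g|$.

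Otherwise let $e$ be the edge at $w$ pointing towards the fixed set or the axis of $g$. The element $g$ moves the half-tree on the $w$-side of $e$ off itself. So for each $i$, one of $D_i$ and $D_{i+1}$ equals $Z_{w,e}$. Again $\diam(D_0\cup D_k)\le2|g|$.
\end{proof}

\begin{cor}\label{cor:gog}
Let $G$ be the fundamental group of a graph of groups whose vertex groups have $c$-tame norms, in which all elements of edge groups have norm at most $c_0$, where $1\le c_0\le c$. Then $G$ has a $3c$-tame norm with the following properties.
\begin{itemize}
\item[(a)] If $m$ is the largest norm of a syllable in a reduced form of $g$, then $m\le|g|\le m+2c_0$.
\item[(b)] Let $G\to G'$ be induced by homomorphisms to the vertex groups of a graph of groups with the same graph and the same edge groups, restricting to the identity on the edge groups. If all non-trivial elements of their kernels have norm at least $r$, then all non-trivial elements of $\ker(G\to G')$ have norm at least $r-c_0$.
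\end{itemize}
\end{cor}

\begin{proof}
Take for $Z_w$ and $Z_{w,e}$ the cosets of the vertex and edge groups. Then (a) is immediate. In (b), a reduced form of a non-trivial element of the kernel either is a single syllable or ceases to be reduced. In the second case some syllable lies outside an edge group but is mapped into it. That syllable differs from a non-trivial element of a vertex kernel by an element of the edge group.
\end{proof}

\section{Adding finite presentation}\label{sec:fp}
Put $\kappa=10^6$. We shall attach a long cylinder to each word that has to become conjugate to a fixed element. The relations of all the cylinders will be enforced by four finitely presented groups, each of which sees only small separated pieces of them.

\subsection*{The complex}
Let $n\ge1$, and let $e$ be a program that outputs a finite or infinite sequence of non-empty positive words in $n$ letters (other outputs are ignored). We define a square complex $Y=Y(n,e)$.

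Start with a rose with vertex $o$ and $n$ oriented petals, each subdivided into $\kappa$ edges. When $e$ outputs a word $g$ of length $l$, attach the cylinder
\[
(\mathbb R/\kappa l\Z)\times[0,d],\qquad d=2\kappa^2l^2,
\]
tiled by unit squares, by gluing its bottom circle along $g$. Give nine colours to the edges:
\begin{itemize}
\item the horizontal edge from $(i,j)$ to $(i+1,j)$, $j<d$, has colour $({\rm h},i,j)$;
\item the vertical edge from $(i,j)$ to $(i,j+1)$ has colour $({\rm v},i,j)$;
\item the edges of the top circles have colour $\top$.
\end{itemize}
In the colours, $i$ and $j$ are taken modulo $2$. The $i$-th edge of a petal, $0\le i<\kappa$, has colour $({\rm h},i,0)$; this is consistent because $\kappa$ is even and the words are positive. At each step of the computation of $e$, add also one isolated edge of each colour. Then, whatever $e$ does, $Y$ is computable from $(n,e)$, and the edges of colour $c$ can be computably listed as $\epsilon_{c,i}$, $i\in\Z$.

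The square with lower left corner $(i,j)$ has \emph{type} $(i,j)$ modulo $2$. For a type $\nu=(\alpha,\beta)$ put
\[
I_\nu=\{({\rm h},\alpha,0),\ ({\rm h},\alpha,1),\ ({\rm v},0,\beta),\ ({\rm v},1,\beta),\ \top\}.
\]
Let $Y_\nu$ consist of all vertices, the edges with colours in $I_\nu$, and the squares of type $\nu$. Each component of $Y_\nu$ is one of the following:
\begin{itemize}
\item a vertex, an edge or a square;
\item an edge of the rose, or a star of such edges at $o$, with squares attached, each along one side;
\item a top circle, possibly with squares attached along alternate edges.
\end{itemize}
Components of the first two kinds are simply connected and have diameter at most $4$. The components of the graph formed by the edges of one colour are trees or top circles.

\subsection*{The groups}
For a $2$-complex $Y'$ let $\Pi(Y')$ be the group generated by its edges, with the boundaries of its $2$-cells as relators. This is the fundamental group of the space obtained by joining all vertices of $Y'$ to a new point. So it is the fundamental group of a graph of groups with trivial edge groups, with one vertex for the new point and one for each component of $Y'$.

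An \emph{arrow} is a homotopy class of paths between vertices. By the normal form theorem, each element of $\Pi(Y')$ is uniquely a product of non-identity arrows, none of which ends where the next begins. Hence, if the components of a subcomplex $Y''$ are $\pi_1$-injective, then $\Pi(Y'')$ embeds in $\Pi(Y')$ as the set of elements all of whose arrows come from $Y''$.

In particular, for $c\in I_\nu$ the edges of colour $c$ freely generate a decidable subgroup $P_c$ of the free group $\Pi(Y_\nu)$. Define
\[
T_\nu=T_\nu(n,e)=\langle\Pi(Y_\nu),\ b_c\ (c\in I_\nu)\mid b_c^{-1}\epsilon_{c,i}b_c=\epsilon_{c,i+1},\ i\in\Z\rangle .
\]
This group is generated by the ten elements $\epsilon_{c,0},b_c$, and it is effective, uniformly in $(n,e)$.

Let $L$ be the free product of all the groups $T_\nu(n,e)$ and of the group that is to be embedded in Theorem \ref{thm:fp}. Let $W$ be given by Lemma \ref{lem:box}, with a finite generating set closed under inversion. Take a copy $W_\nu$ of $W$ for each of the four types, and let $X$ be the disjoint union of their generating sets. Neither $W$ nor $X$ depends on a program. From now on $n=|X|$, and the petals are labelled by $X$.

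For a program $e$, let $\mathcal R\subset F(X)$ be the finite set consisting of the defining relators of the $W_\nu$ and of relators that identify the copies of $\epsilon_{c,0}$ and of $b_c$ in $W_\nu$ and $W_\mu$, for all $c\in I_\nu\cap I_\mu$. Let $\varphi$ be the endomorphism of $F(X)$ that sends $x$ to the product of words representing the $\kappa$ edges of the petal $x$. Both are computable from $e$. For $A=F(X)/\cN$ put
\[
\B(A)=\langle X\mid\mathcal R,\ \varphi(\cN)\rangle .
\]
Call $A$ \emph{admissible} if it is torsion-free and all words output by $e$ are non-trivial in $A$.

Let $A$ be admissible, and let $Y_A$ be $Y$ with $2$-cells attached to the rose along the words of $\cN$. Then $\pi_1(Y_A,o)=A$, and the components of each $Y_\nu$ are $\pi_1$-injective in $Y_A$. So $\Pi(Y_\nu)$ and $P_c$ embed in $\Pi(Y_A)$, and we can form the HNN-extension
\[
T(A)=\langle\Pi(Y_A),\ b_c\ (\text{all }c)\mid b_c^{-1}\epsilon_{c,i}b_c=\epsilon_{c,i+1},\ i\in\Z\rangle .
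\]
By Britton's Lemma it contains $T_\nu$. An element lies in $T_\nu$ if and only if its reduced form has only stable letters $b_c$ with $c\in I_\nu$ and syllables in $\Pi(Y_\nu)$.

\begin{lemma}\label{lem:structure}
Let $A$ be admissible.
\begin{itemize}
\item[(a)] $\B(A)$ is the amalgam of $T(A)$ with the four groups $W_\nu$ along the subgroups $T_\nu$. In particular, it is torsion-free and $\varphi$ induces an embedding $A\to\B(A)$.
\item[(b)] The elements $\varphi(g)$, for all words $g$ output by $e$, are conjugate to each other in $\B(A)$.
\item[(c)] If $A$ is effective, then so is $\B(A)$, by an algorithm obtained computably from $e$ and an algorithm for $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $T(A)$ is generated by the elements $\epsilon_{c,0}$ and $b_c$. With $\epsilon_{c,i}=b_c^{-i}\epsilon_{c,0}b_c^i$, its relators are the boundaries of the squares and the words of $\cN$ read along the rose. The relator of a square of type $\nu$ holds in $T_\nu\le W_\nu$, so it follows from $\mathcal R$. Since every colour belongs to some $I_\nu$, the two presentations are equivalent.

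(b) The cylinder of $g$ conjugates $\varphi(g)$ to its top circle, which is a non-trivial element of $P_\top\le T_\nu$. All such elements are conjugate in $W_\nu$.

(c) We can decide whether an arrow comes from $Y_\nu$, or from the graph of a given colour. Indeed, check that its ends lie in one component, and compare it with a path in that component. For a component containing a top circle this is an instance of the power problem in $A$, and otherwise of the word problem. So $P_c$ and $\Pi(Y_\nu)$ are decidable in $\Pi(Y_A)$, and $T_\nu$ is decidable in $T(A)$. Apply Lemma \ref{lem:eff} three times.
\end{proof}

\subsection*{The main estimate}
Consider expressions built from the letters $X^{\pm1}$ by products and powers. A letter costs $1$, costs add under products, and for any $k\in\Z$ the cost of $u^k$ is $\kappa$ times the square of the cost of $u$. For an element $\alpha$ of a quotient of $F(X)$, let $\|\alpha\|$ be the least cost of an expression representing it, with $\|1\|=0$. This is a $\kappa$-tame norm, and it is at most the word length.

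\begin{lemma}\label{lem:main}
Let $A\to A'$ be the natural map between two admissible quotients of $F(X)$, and let $r\ge1$. If $\|\alpha\|\ge r$ for all non-trivial $\alpha\in\ker(A\to A')$, then $\|z\|\ge2r$ for all non-trivial $z\in\ker(\B(A)\to\B(A'))$.
\end{lemma}

\begin{proof}
For an arrow $\gamma$ of $Y_A$, let $\delta(\gamma)$ be the least cost of writing it as a composition of
\begin{itemize}
\item edges, at cost $1$ each;
\item paths in top circles, at cost $1$ each;
\item loops $\alpha\in A$ at $o$, at cost $\kappa\|\alpha\|$.
\end{itemize}
Arrows coming from $Y_\nu$ satisfy $\delta\le4$. We claim that every non-trivial loop $\gamma$, at any vertex, satisfies
\begin{equation}\label{eq:loop}
\delta(\gamma^k)\le5\delta(\gamma)^2\ \text{ for all }k,\qquad\text{and}\qquad\delta(\gamma)\ge\kappa r\ \text{ if $\gamma$ is trivial in }Y_{A'}.
\end{equation}
Take a cheapest composition for $\gamma$, of cost $\delta=\delta(\gamma)$.

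Suppose that it avoids the rose. Then it lies in the cylinder of one word $g$, of length $l$. So $\gamma$ is conjugate to a non-zero power of $g$, and it is non-trivial in $Y_{A'}$. If the composition meets the top circle, then $\delta(\gamma^k)\le2\delta+1$. If not, it winds around the cylinder along edges, so $\delta\ge\kappa l$. Going through the top circle then gives $\delta(\gamma^k)\le2d+1=4\kappa^2l^2+1\le5\delta^2$.

Suppose that it meets the rose, and permute it cyclically so that it starts there. Each excursion into a cylinder can be replaced by a homotopic path, made of rose edges and loops at $o$, that costs no more. Indeed, if the excursion avoids the top circle, project it vertically. Otherwise it costs at least $2d=4\kappa^2l^2$. We then replace it by two edge paths of length at most $\kappa l$ and a loop $g^m$, of total cost at most $2\kappa l+\kappa^2l^2$.

The resulting loop is non-trivial, so it passes through $o$. An edge path in the rose from $o$ to $o$ has length at least $\kappa$ times the length of the reduced word that it represents. Therefore $\gamma=\beta\alpha\beta^{-1}$, where $\alpha\in A$, $\kappa\|\alpha\|\le\delta$ and $\delta(\beta)\le2\delta$. This gives the second part of \eqref{eq:loop}, and also
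\[
\delta(\gamma^k)\le4\delta+\kappa^2\|\alpha\|^2\le5\delta^2 .
\]
The claim is proved.

Apply Lemma \ref{lem:tree} to the action of $\Pi(Y_A)$ on its Bass--Serre tree. Over a component of $Y_A$, let $Z_w$ be the vertex set of its universal cover with the metric $\delta$. Over the new point let $Z_w$ be a point, one of which is $x_0$. Each $Z_{w,e}$ is the point at which the edge $e$ is attached. By \eqref{eq:loop} we obtain a $15$-tame norm, whose value on a non-trivial element is the largest $\delta$ of its arrows. It is at most $4$ on $\Pi(Y_\nu)$. A non-trivial element that dies in $\Pi(Y_{A'})$ has an arrow that dies, so its norm is at least $\kappa r$.

Corollary \ref{cor:gog}, with $c_0=4$, now gives a $45$-tame norm on $T(A)$. It is at most $12$ on each $T_\nu$, and at least $\kappa r-4$ on the non-trivial elements of the kernel of $T(A)\to T(A')$.

Give all non-trivial elements of $W_\nu$ norm $1$, and apply Corollary \ref{cor:gog} again, with $c_0=12$. We obtain a $135$-tame norm $|\cdot|$ on $\B(A)$. It satisfies $|x|\le25$ for $x\in X$, and $|z|\ge\kappa r-16$ for every non-trivial $z$ in the kernel of $\B(A)\to\B(A')$.

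The function $f=|\cdot|/1000$ is subadditive, is at most $1$ on $X^{\pm1}$, and satisfies $f(u^k)\le|u|^2=\kappa f(u)^2$. By induction on expressions, $f\le\|\cdot\|$. Hence $\|z\|\ge(\kappa r-16)/1000\ge2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
For a program $e$ define $B_0=F(X)$ and $B_{j+1}=\B(B_j)$. Thus
\[
B_j=\langle X\mid\varphi^i(\mathcal R),\ 0\le i<j\rangle ,
\]
and $B_{j+1}$ is a quotient of $B_j$. By Lemma \ref{lem:structure}(c), there is an algorithm $\mathcal A(e,j,w)$ that halts and correctly decides whether $w=1$ in $B_j$, provided that $B_0,\dots,B_{j-1}$ are admissible for $e$.

By Kleene's recursion theorem, there is a program $e$ that does the following. It runs through the non-empty positive words $g$ in order of length. For a word $g$ of length $l$ it computes $\mathcal A(e,j,g)$ for $j=0,\dots,l$, and it outputs $g$ if all the answers are ``non-trivial''. Fix this $e$.

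We show by induction that every $B_j$ is admissible. This is clear for $B_0$. Suppose that $B_0,\dots,B_j$ are admissible. Then $B_{j+1}$ is torsion-free. Let $g$ be an output word, of length $l$.

If $l\ge j+1$, then $\mathcal A(e,j+1,g)$ answered ``non-trivial'', and this answer is correct.

Suppose that $l\le j$. Non-trivial elements of $\ker(B_0\to B_1)$ have $\|\cdot\|\ge1$. Applying Lemma \ref{lem:main} $j$ times, we see that non-trivial elements of $\ker(B_j\to B_{j+1})$ have $\|\cdot\|\ge2^j$. Since $g\ne1$ in $B_j$ and $\|g\|\le j<2^j$, we get $g\ne1$ in $B_{j+1}$. This completes the induction.

Consequently, all computations of $\mathcal A$ halt and are correct. Let $B$ be the direct limit of the groups $B_j$. It is torsion-free and contains $W$. By Lemma \ref{lem:structure}(a), $\varphi$ induces an injective endomorphism of $B$. Each non-trivial element of $B$ is represented by a positive word, and $e$ outputs this word. So by Lemma \ref{lem:structure}(b), all non-trivial elements of $\varphi(B)$ are conjugate in $B$.

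The group
\[
\Gamma=\langle X,\tau\mid\mathcal R,\ \tau x\tau^{-1}=\varphi(x)\ (x\in X)\rangle
\]
is finitely presented. All the relators $\varphi^i(\mathcal R)$ hold in it, so it is the ascending HNN-extension of $B$ along $\varphi$. Thus $\Gamma=N\rtimes\langle\tau\rangle$, where $N=\bigcup_{i\ge0}\tau^{-i}B\tau^i$, and $\Gamma$ is torsion-free.

Any two non-trivial elements of $N$ lie in $\tau^{-i}\varphi(B)\tau^i$ for some $i$, so they are conjugate in $\tau^{-i}B\tau^i\le N$. Hence $N$ has ($2$CC). Being infinite, it is perfect, and so $N=[\Gamma,\Gamma]$. Finally, $N$ contains $L$, and with it the prescribed group.
\end{proof}

\end{document}
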